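\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,parskip,mathtools,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sp}{Sp}

\title{Cube normalized capacities of convex domains\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
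\maketitle

\begin{abstract}
We show that on every convex domain in $\R^{2n}$ the cube capacity, the Lagrangian capacity and the rescaled Gutt--Hutchings capacities $c_k/k$, $k\ge n$, agree up to a factor $O(\log^3 n)$. On centrally symmetric convex domains, all cube normalized capacities agree up to a factor $O(\log^4 n)$. These are asymptotic versions of a question of Cieliebak--Mohnke and of a conjecture of Gutt--Pereira--Ramos. Up to logarithmic factors, the common value is the size of the largest Gaussian state that fits in the domain. The proof includes a nonlinear construction of symplectic cubes inside arbitrary convex domains.
\end{abstract}

\section{Introduction}

A {\bf symplectic capacity} is an invariant that is monotone under symplectic embeddings and scales like area. For a long time the guiding problem about capacities was the strong Viterbo conjecture, which predicted that on convex domains a capacity is determined by its values on the ball and the cylinder, provided these are equal. Haim-Kislev and Ostrover \cite{HKO} disproved it. Its asymptotic form, in which one asks how fast the discrepancy can grow with the dimension, has been studied in \cite{AO,AMO,GO}.

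Gutt, Pereira and Ramos \cite{GPR} replaced the ball and the cylinder by the cube and the non-disjoint union of cylinders (NDUC),
\[
P_n(a)=\{z\in\C^n\mid \max_j\pi|z_j|^2\le a\},\qquad
N_n(a)=\{z\in\C^n\mid \min_j\pi|z_j|^2\le a\}.
\]
They call a capacity {\bf cube normalized} if it equals $1$ on $P_n(1)$ and on $N_n(1)$. The smallest such capacity is the cube capacity $c_P$ and the largest is the NDUC capacity $c^N$. Other examples are the Lagrangian capacity $c_L$ of \cite{CM} and $\liminf_k c_k/k$, where $c_k$ denotes the Gutt--Hutchings capacities \cite{GH}. All of them agree on monotone toric domains \cite{GPR}. For convex domains there are two basic problems.

\begin{conjecture}[\cite{GPR}]\label{conj}
Any two cube normalized capacities take the same value on a convex domain in $\C^n$.
\end{conjecture}

\begin{question}[\cite{CM}]\label{q}
Is $c_L(K)=\lim_{k\to\infty}c_k(K)/k$ for convex domains $K$?\footnote{The question is posed in \cite{CM} for the Ekeland--Hofer capacities. We work throughout with their Floer-theoretic counterparts; see \cite{GR,Mat} for the comparison.}
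\end{question}

Faisal and Li \cite{FL} recently proved the inequality $c_L\le c_k/k$. For the reverse direction one has to produce a large Lagrangian torus in an arbitrary convex domain. To our knowledge, the only general bounds available come from John's ellipsoid, and they lose a factor of order $n^2$, or of order $n$ in the centrally symmetric case. We reduce the loss to a power of $\log n$.

In this paper $n\ge2$, a convex domain is a compact convex set with non-empty interior, and $C$ is a universal constant whose value may change from line to line.

\begin{theorem}\label{main1}
For every convex domain $K\subset\C^n$ and every $k\ge n$,
\[
c_P(K)\le c_L(K)\le \frac{c_k(K)}{k}\le C\log^3 n\cdot c_P(K).
\]
\end{theorem}

\begin{theorem}\label{main2}
If $K\subset\C^n$ is a centrally symmetric convex domain and $c,c'$ are cube normalized capacities, then $c(K)\le C\log^4 n\cdot c'(K)$.
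\end{theorem}

Both theorems follow by comparing the capacities with one linear invariant $\hbar(K)$, defined in terms of the Gaussian measure. They do not decide the exact equalities in Conjecture \ref{conj} and Question \ref{q}. We also do not know whether Theorem \ref{main2} holds without symmetry.

In Section 2 we define $\hbar(K)$, state three estimates, and deduce the main theorems from them. Section 3 constructs the embedded cubes. Section 4 bounds the Gutt--Hutchings capacities and Section 5 bounds the NDUC capacity. Section 6 contains two examples. The first shows that the estimate of Section 4 is optimal, and the second that Theorem \ref{main1} cannot be reduced to the symmetric case by passing to $K-K$.

\section{The Gaussian size of a convex domain}

We identify $\C^n$ with $\R^{2n}$ and write $J$ for multiplication by $i$. The Hamiltonian vector field of $H$ is $J\nabla H$. We denote by $\Pi_V$ the orthogonal projection onto a subspace $V$, and by $g$ a standard Gaussian vector of the appropriate dimension. For a compact set $T$ we put $w(T)=\E\max_{t\in T}\ip{t}{g}$. The capacities in question are
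\begin{align*}
c_P(K)&=\sup\{a\mid P_n(a)\text{ embeds symplectically into }K\},\\
c^N(K)&=\inf\{a\mid K\text{ embeds symplectically into }N_n(a)\},\\
c_L(K)&=\sup\{A_{\min}(L)\mid L\subset K\text{ an embedded Lagrangian torus}\},
\end{align*}
where $A_{\min}(L)$ is the infimum of the positive areas of discs with boundary on $L$. We use the following two results.

\begin{theorem}[{\cite[Theorem 1.1]{GH}}]\label{gh}
The capacities $c_k$ of smooth star-shaped domains are monotone under symplectic embeddings and satisfy $c_k(rX)=r^2c_k(X)$. If $\partial X$ is nondegenerate, then $c_k(X)$ is the action of a closed Reeb orbit of Conley--Zehnder index $2k+n-1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 10]{FL}}]\label{fl}
Every Liouville domain $X$ with vanishing first Chern class satisfies $c_L(X)\le c_k(X)/k$ for all $k\geq 1$.
\end{theorem}

The capacities $c_k$, and with them Theorem \ref{fl}, extend to all convex domains by approximation.

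\begin{definition}
The {\bf Gaussian size} of a convex domain $K\subset\C^n$ is
\[
\hbar(K)=\sup\big\{\sigma^2\ \big|\ \Prob(x+\sigma Sg\in K)\ge\tfrac34\text{ for some }x\in\C^n,\ S\in\Sp(2n)\big\}.
\]
\end{definition}

The laws of the vectors $x+\sigma Sg$ are the Wigner distributions of pure Gaussian states, with Planck constant proportional to $\sigma^2$. Clearly $\hbar$ is invariant under affine symplectic maps and $\hbar(rK)=r^2\hbar(K)$. Here are the three estimates.

\begin{theorem}\label{lower}
Every convex domain satisfies $\hbar(K)\le C\log^2 n\cdot c_P(K)$.
\end{theorem}

\begin{theorem}\label{upper}
Every convex domain satisfies $c_k(K)\le C(k+n)\log n\cdot\hbar(K)$ for all $k\ge1$.
\end{theorem}

\begin{theorem}\label{nduc}
Every centrally symmetric convex domain satisfies $c^N(K)\le C\log^2 n\cdot\hbar(K)$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
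An embedded cube $P_n(a)$ in $K$ carries a product torus with $A_{\min}=a$, so $c_P\le c_L$. The remaining inequalities of Theorem \ref{main1} follow from Theorems \ref{fl}, \ref{upper} and \ref{lower}. Every cube normalized capacity lies between $c_P$ and $c^N$, so Theorem \ref{main2} follows from Theorems \ref{nduc} and \ref{lower}.
\end{proof}

\begin{remark}
Taking $k=1$ gives $c_P(K)\ge c_1(K)/(Cn\log^3 n)$. A ball of capacity $c_1(K)$ contains a cube of size $c_1(K)/n$. So, up to logarithms, every convex domain contains the cube that the strong Viterbo conjecture would have provided. Sharp embeddings of balls are known for some special classes, such as symmetric polar products \cite{OAI}.
\end{remark}

Both upper bounds start from a good choice of coordinates. If $0$ is an interior point of $K$, its gauge is $\phi(z)=\max_{\xi\in K^\circ}\ip{\xi}{z}$, where $K^\circ$ is the polar body. Note that $\nabla\phi\in K^\circ$ almost everywhere.

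\begin{lemma}\label{position}
After an affine symplectic change of coordinates, $0$ is an interior point of $K$, $-K\subset 2nK$, and there is a point $x$ for which
\[
m=\E\,\phi(x+g)\qquad\text{and}\qquad M=\E\big[\nabla\phi(x+g)\,g^T\big]
\]
have the following properties.
\begin{enumerate}
\item[(1)] $\E\,\nabla\phi(x+g)=0$.
\item[(2)] $M$ is symmetric, positive semidefinite, commutes with $J$, and has trace $m$. In particular $\tr(\Pi_\Lambda M)=m/2$ for every Lagrangian subspace $\Lambda$.
\item[(3)] $m^{-2}\le16\,\hbar(K)$.
\end{enumerate}
If $K$ is centrally symmetric, we can also arrange that $K=-K$ and $x=0$.
\end{lemma}

\begin{proof}
Put the centroid at the origin, so that $-K\subset2nK$. The function $(x,S)\mapsto\E\,\phi(x+Sg)$ is proper on $\C^n\times\Sp(2n)$, so it attains its minimum. After a linear symplectic map, the minimum is at a point $(x,I)$. If $K=-K$, the function is even and convex in $x$, and we may take $x=0$.

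Differentiating in $x$ gives (1). By Gaussian integration by parts, $M$ is the Hessian of the convex function $\E\,\phi(\,\cdot+g)$ at $x$. Differentiating in $S$ shows that $M$ is orthogonal to $\mathfrak{sp}(2n)$, which contains all symmetric matrices anticommuting with $J$. Hence $M$ commutes with $J$. By (1) and Euler's identity,
\[
\tr M=\E\ip{\nabla\phi(x+g)}{x+g}=m.
\]
The last claim of (2) follows from $\Pi_\Lambda+J\Pi_\Lambda J^{-1}=I$. Finally, Markov's inequality gives $\Prob(x+g\in4mK)\ge3/4$, which implies (3).
\end{proof}

\begin{remark}
This is a symplectic version of the $\ell$-position of convex geometry \cite{Pis89}. The mean width has been minimized over $\Sp(2n)$ in \cite{AK}. Gaussian functionals are optimized over translations in the recent work \cite{PP} on non-symmetric bodies.
\end{remark}

\section{Embedding a cube into a convex domain}

In this section we prove Theorem \ref{lower}. It can be viewed as a symplectic relative of Banaszczyk's theorem \cite{Ban}, in which large Gaussian measure forces a convex body to meet a discrete cube.

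\begin{proposition}\label{cube}
Let $\|\cdot\|$ be a norm on $\R^n$ with $\E\|g\|\le1$. There is a symplectomorphism $\psi$ of $\C^n$ such that $\|u\|+\|v\|\le C\log n$ for all $u+iv\in\psi(P_n(1/C))$, where $u,v\in\R^n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{lower}]
By affine symplectic invariance and scaling, it suffices to show that $\Prob(g\in K)\ge3/4$ implies $c_P(K)\ge1/(C\log^2n)$. The symmetric body $K_0=K\cap(-K)$ has Gaussian measure at least $1/2$, so $\E\|g\|_{K_0}\le C$ by Borell's lemma. By Jensen's inequality, the norm $\|u\|=(\|u\|_{K_0}+\|iu\|_{K_0})/C$ on $\R^n$ has $\E\|g\|\le1$ for a suitable $C$. Proposition \ref{cube} then embeds $P_n(1/C)$ into $C\log n\cdot K_0$.
\end{proof}

The map $\psi$ will be a composition of about $\log n$ shears. Before each shear, the coordinates treated so far lie within a Euclidean distance of order $\sqrt\lambda$ of a multiple of the unit ball of the norm. The shear cancels most of this error by moving a fresh block of about $\lambda$ coordinates.

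Let $\|\cdot\|_*$ be the dual norm and $D$ its unit ball. Then $w(D)\le1$, and therefore $|t|\le\sqrt{\pi/2}$ on $D$. For $\lambda>0$ consider the Moreau envelope
\[
\Psi_\lambda(x)=\max_{t\in D}\Big(\ip tx-\frac\lambda2|t|^2\Big).
\]
It is even and convex. Its gradient is the maximizer $t$, which is the point of $D$ nearest to $x/\lambda$, so $\nabla\Psi_\lambda$ is $\lambda^{-1}$-Lipschitz. Directly from the definition,
\begin{equation}\label{moreau}
\Psi_\lambda(x)\le\frac{|x|^2}{2\lambda},\qquad
\|x\|\le\Psi_\lambda(x)+\lambda,\qquad
\Psi_{2\lambda}(x+e)\le\Psi_\lambda(x)+\frac{|e|^2}{2\lambda}.
\end{equation}
The optimality of $t=\nabla\Psi_\lambda(x)$ gives, for every $s\in D$,
\begin{equation}\label{optimal}
\ip{s}{x-\lambda t}\le\ip t{x-\lambda t}=\Psi_\lambda(x)-\frac\lambda2|t|^2.
\end{equation}
Put $\nu_\lambda(t)=\max\{|t|,\|t\|_*/\sqrt\lambda\}$. We call a $d$-dimensional subspace $Q\subset\R^n$ {\bf $\lambda$-good} if
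\begin{equation}\label{good}
\Big|\frac nd\ip{\Pi_Qs}{t}-\ip st\Big|\le\frac18\,\nu_\lambda(s)\,\nu_\lambda(t)\qquad\text{for all }s,t\in\R^n.
\end{equation}

\begin{lemma}\label{random}
There is a universal constant $R\ge2$ with the following property. If $d\le n/R^2$ and $\lambda=d/R^2$, then a uniformly random $d$-dimensional subspace is $\lambda$-good with probability at least $1-4e^{-\lambda}$.
\end{lemma}

\begin{proof}
Let $Q$ be the row space of a standard Gaussian $d\times n$ matrix $G$, and let $T=\{\nu_\lambda\le1\}$. The symmetric set $T$ lies in the Euclidean unit ball and $w(T)\le\sqrt\lambda$. For such a set, the matrix deviation inequality \cite{LMPV} states that
\[
\sup_{t\in T}\big||Gt|-\sqrt d\,|t|\big|\le C(w(T)+u)
\]
with probability at least $1-2e^{-u^2}$. We take $u=\sqrt\lambda$, so that the right side is at most $C\sqrt d/R$. With probability at least $1-2e^{-d/2}$, the singular values of $G$ lie within $2\sqrt d$ of $\sqrt n$ \cite[Section 7.3]{Ver}. In that case $|Gt|/\sqrt n$ lies between $(1-2/R)|\Pi_Qt|$ and $(1+2/R)|\Pi_Qt|$. If both events occur and $R$ is large, then $\big|\frac nd|\Pi_Qt|^2-|t|^2\big|\le1/16$ on $T$. Applying this to $(s\pm t)/2$ for $s,t\in T$ gives \eqref{good}.
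\end{proof}

For $x,x'\in\R^n$ let $\mathcal E_\lambda(x+ix')=\Psi_\lambda(x)+\Psi_{\lambda/4}(x')$. The next lemma is the main step.

\begin{lemma}\label{step}
Let $Q$ be $\lambda$-good and let $X\subset\R^n$ be a subspace orthogonal to $Q$. There is a symplectomorphism $\chi$ of $\C\otimes(X\oplus Q)$ such that
\[
\mathcal E_{\lambda/2}\big(\chi(x+y+i(x'+y'))\big)\le\mathcal E_\lambda(x+ix')+200
\]
for all $x,x'\in X$ and all $y,y'\in Q$ with $|y|,|y'|\le\sqrt\lambda$.
\end{lemma}

\begin{proof}
Write $\kappa=n/\dim Q$ and $\nu=\nu_\lambda$. By \eqref{good}, $\sqrt\kappa\,|\Pi_Qs|\le2\nu(s)$ for all $s$. Let $\widetilde\Psi$ be a mollification of $\Psi_\lambda$ at scale $\sqrt\lambda$, and let $\tau=\nabla\widetilde\Psi$. Then $\tau$ is smooth, takes values in $D$, is $\lambda^{-1}$-Lipschitz, and satisfies $|\tau-\nabla\Psi_\lambda|\le1/\sqrt\lambda$.

First apply the linear symplectic map $(y,y')\mapsto(q,p)=(\sqrt\kappa\,y,\,y'/\sqrt\kappa)$. Then apply the symplectic shear
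\[
(x,x',q,p)\mapsto(x,\ x'+\partial_xf,\ q-\partial_pf,\ p),\qquad
f(x,p)=\lambda\big(\widetilde\Psi(x+\kappa p)-\widetilde\Psi(x)\big).
\]
Set $\bar t=\tau(x+\sqrt\kappa\,y')$ and $\delta=\bar t-\tau(x)$. The image point is $v+iv'$, where
\[
v=x+\sqrt\kappa\,y-\lambda\kappa\,\Pi_Q\bar t,\qquad
v'=x'+y'/\sqrt\kappa+\lambda\,\Pi_X\delta.
\]
We define $\chi$ by composing with the rotation $v+iv'\mapsto v'-iv$. It remains to bound $\Psi_{\lambda/2}(v')+\Psi_{\lambda/8}(v)$.

Since $\widetilde\Psi$ is convex with $\lambda^{-1}$-Lipschitz gradient,
\[
\lambda|\delta|^2\le\ip\delta{\sqrt\kappa\,y'}\le2\sqrt\lambda\,\nu(\delta)\le2\sqrt\lambda\,\max\{|\delta|,2/\sqrt\lambda\}.
\]
Thus $|\delta|\le2/\sqrt\lambda$. It follows that $|v'-x'|\le3\sqrt\lambda$, and \eqref{moreau} gives
\[
\Psi_{\lambda/2}(v')\le\Psi_{\lambda/4}(x')+18.
\]

Next let $t=\nabla\Psi_\lambda(x)$, so that $|\bar t-t|\le3/\sqrt\lambda$. We have
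\[
v=(x-\lambda t)+\lambda(t-\bar t)+\sqrt\kappa\,y+\lambda(\bar t-\kappa\Pi_Q\bar t).
\]
Fix $s\in D$ and put $\alpha=\sqrt\lambda\,\nu(s)$ and $\beta=\sqrt\lambda\,|t|$. Note that $\sqrt\lambda\,\nu(\bar t)\le\beta+3$. We pair the four terms with $s$, using \eqref{optimal} for the first and \eqref{good} for the last. This gives
\[
\ip sv\le\Psi_\lambda(x)-\frac{\beta^2}2+3\alpha+2\alpha+\frac{\alpha(\beta+3)}8
\le\Psi_\lambda(x)+6\alpha+\frac{\alpha^2}{128}.
\]
Since $\lambda|s|^2\ge\alpha^2-1$, we obtain
\[
\ip sv-\frac\lambda{16}|s|^2\le\Psi_\lambda(x)+6\alpha-\frac{7\alpha^2}{128}+\frac1{16}\le\Psi_\lambda(x)+165.
\]
Maximizing over $s$ gives $\Psi_{\lambda/8}(v)\le\Psi_\lambda(x)+165$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cube}]
Let $\lambda_j=2^j/R^2$. Fix a universal $j_0$ with $\sum_{j\ge j_0}4e^{-\lambda_j}<1$, and let $j_1$ be the largest integer with $2^{j_1}\le n/R^2$. If $j_1<j_0$, then $n$ is bounded and the identity works, because $\|\cdot\|\le\sqrt{\pi/2}\,|\cdot|$.

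Otherwise take disjoint sets of $2^j$ columns, $j_0\le j\le j_1$, of a Haar random orthogonal matrix. By Lemma \ref{random} and a union bound, there is an orthogonal decomposition
\[
\R^n=X_0\oplus Q_{j_1}\oplus\dots\oplus Q_{j_0}
\]
in which $Q_j$ has dimension $2^j$ and is $\lambda_j$-good. Real orthogonal maps act symplectically on $\C^n$, so we may assume that the summands are coordinate subspaces.

Let $z\in P_n(\pi/R^2)$. Its component in $\C\otimes Q_j$ has length at most $\sqrt{\lambda_j}$. Its component $z_0$ in $\C\otimes X_0$ has length at most $\sqrt n/R$, so $\mathcal E_{\lambda_{j_1}}(z_0)\le2n/2^{j_1}\le4R^2$ by \eqref{moreau}. Apply Lemma \ref{step} for $j=j_1,\dots,j_0$ in turn, with $Q=Q_j$ and with $X$ the sum of the preceding summands. Extend each map by the identity on the later summands. The composition $\psi$ satisfies
\[
\mathcal E_{\lambda_{j_0}/2}(\psi(z))\le4R^2+200\,(j_1-j_0+1)\le C\log n.
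\]
The second inequality of \eqref{moreau} finishes the proof.
\end{proof}

\section{The Gutt--Hutchings capacities of a convex domain}

In this section we prove Theorem \ref{upper}. We enclose a multiple of $K$ in a level set of a Hamiltonian whose Hessian has large trace on every Lagrangian subspace. This is a uniform version of Lagrangian plurisubharmonicity in the sense of Harvey and Lawson \cite{HL}. It forces the index of every closed orbit to be large compared with its action. The idea of controlling asymptotic spectral invariants by this ratio goes back to Ekeland and Hofer \cite{EH}.

Fix the coordinates and the notation of Lemma \ref{position}.

\begin{proposition}\label{hamiltonian}
There are a number $b\ge m/(C\sqrt{\log n})$ and a smooth function $H$ on $\C^n$ such that $X=\{H\le3b\}$ is a compact convex domain containing $\frac b8K$ in its interior, and
\begin{equation}\label{Hineq}
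0<\tfrac12\ip{\nabla H(z)}z<2b,\qquad \tr\big(\Pi_\Lambda\nabla^2H(z)\big)>b
\end{equation}
for every $z\in\partial X$ and every Lagrangian subspace $\Lambda$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{upper}]
After a $C^2$-small perturbation of $H$, the domain $X$ is star-shaped with nondegenerate boundary, still contains $\frac b8K$, and still satisfies \eqref{Hineq}. Let $\gamma$ be the orbit given by Theorem \ref{gh}, and let $T$ be its period as an orbit of $J\nabla H$. Its action is $c_k(X)=\frac12\int_0^T\ip{\nabla H(\gamma)}\gamma\,dt\le2bT$.

Choose a Lagrangian subspace $\Lambda_0\subset T_{\gamma(0)}\partial X$, and let $\Lambda_t$ be its image under the linearized flow of $H$. Let $\theta(t)$ be the argument of the complex determinant of a continuously chosen basis of $\Lambda_t$. Differentiating at an orthonormal basis gives $\dot\theta=\tr(\Pi_{\Lambda_t}\nabla^2H)$. Hence $\theta(T)-\theta(0)\ge bT$.

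The subspaces $\Lambda_t$ are tangent to $\partial X$ and contain the characteristic direction. So, up to reparametrization, the path $\Lambda_t$ does not change if we replace $H$ by the $2$-homogeneous Hamiltonian defining $\partial X$. The linearized flow of the latter is the sum of the linearized Reeb flow on the contact structure and the identity on the span of the radial and Reeb fields. Its Robbin--Salamon index is therefore $\mathrm{CZ}(\gamma)$. This index differs from the Maslov index of $(\Lambda_t,\Lambda_0)$ by a H\"ormander index in $\R^{4n}$, of absolute value at most $2n$; see \cite{RS}. The Maslov index in turn differs from $(\theta(T)-\theta(0))/\pi$ by at most $n$. Thus $bT\le\pi(2k+4n)$, and
\[
c_k(K)\le\frac{64}{b^2}\,c_k(X)\le\frac{C(k+n)\log n}{m^2}.
\]
We conclude by Lemma \ref{position}(3).
\end{proof}

Lemma \ref{position} gives the required trace condition for the Hessian of $\E\,\phi(\,\cdot+g)$ at the single point $x$. We first show that it survives, on average, a small Gaussian displacement. We then use a martingale to spread it over a whole domain. The martingale is of the kind used in stochastic localization, which was applied to non-symmetric convex bodies in \cite{BK}.

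Let $T_rF(y)=\E F(ry+\sqrt{1-r^2}\,g)$ be the Ornstein--Uhlenbeck operator. For matrices, $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_\infty$ the operator norm.

\begin{lemma}\label{matrix}
Let $d\ge2$, and let $\Gamma_0$ be a continuous function on $\R^d$ with values in positive semidefinite $d\times d$ matrices. Suppose that $\E\tr\Gamma_0(g)=m>0$ and $\tr\Gamma_0\le3dm$. Then for $0<r\le1/2$,
\[
\E\,\big\|T_r\Gamma_0(g)-\E\Gamma_0(g)\big\|_1\le Cr\sqrt{\log d}\;m.
\]
\end{lemma}

\begin{proof}
Let $\Theta(y)$ be the sign of the symmetric matrix $T_r\Gamma_0(y)-\E\Gamma_0(g)$, and let $G=T_r\Theta-\E\Theta(g)$. Since $T_r$ is self-adjoint, the quantity to be bounded equals
\[
\E\tr\big(\Gamma_0(g)G(g)\big)\le\E\big[\tr\Gamma_0(g)\,\|G(g)\|_\infty\big].
\]
We have
\[
\partial_lG(y)=\frac r{\sqrt{1-r^2}}\,\E\big[g_l\,\Theta(ry+\sqrt{1-r^2}\,g)\big].
\]
As $\|\Theta\|_\infty\le1$, Bessel's inequality gives $\sum_l(\partial_lG)^2\le2r^2I$.

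We now use two standard inequalities. The Maurey--Pisier inequality \cite[Theorem 2.2]{Pis86} states that, for $F$ convex, $G$ of mean zero and $g'$ an independent copy of $g$,
\[
\E F(G(g))\le\E F\Big(\frac\pi2\sum_lg'_l\,\partial_lG(g)\Big).
\]
For fixed symmetric $d\times d$ matrices $A_l$, one has $\E\exp\|\sum g_l'A_l\|_\infty\le2d\exp(\frac12\|\sum A_l^2\|_\infty)$; see \cite[Section 4]{Tro}. Together these give $\E\,e^{a\|G(g)\|_\infty}\le2d\,e^{3a^2r^2}$ for all $a>0$. By Jensen's inequality for the probability density $\tr\Gamma_0/m\le3d$,
\[
\E\big[\tr\Gamma_0(g)\,\|G(g)\|_\infty\big]\le\frac ma\big(\log(6d^2)+3a^2r^2\big).
\]
Take $a=\sqrt{\log d}/r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hamiltonian}]
Let $W$ be a standard Brownian motion in $\R^{2n}$, and let $F_t(y)=\E\,\phi(y+\sqrt{1-t}\,g)$ for $0\le t<1$. Let $0<\rho\le1/4$, to be chosen below. For $s\in[0,1]$ define
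\[
\xi(s,y)=\nabla F_{\rho^2s}(x+\rho y)\in K^\circ,\qquad
\Gamma(s,y)=\nabla^2F_{\rho^2s}(x+\rho y)\ge0.
\]
Then $D_y\xi=\rho\Gamma$, $\xi(0,0)=0$ and $\Gamma(0,0)=M$. For $s+h\le1$ we have
\begin{equation}\label{martingale}
\E\,\xi(s+h,y+W_h)=\xi(s,y),\qquad\E\,\Gamma(s+h,y+W_h)=\Gamma(s,y).
\end{equation}

\emph{Step 1: the choice of $\rho$.} Put $\Gamma_0(y)=\nabla^2F_{1/2}(x+y/\sqrt2)$. Then $\E\Gamma_0(g)=M$ and $\Gamma(s,\sqrt s\,y)=T_{\rho\sqrt{2s}}\,\Gamma_0(y)$. Integration by parts and $\nabla\phi\in K^\circ$ give $\tr\Gamma_0\le\sqrt2\,\E\phi(g)$. Since $\phi(x)\le m$ by Jensen's inequality,
\[
\E\phi(g)\le m+\phi(-x)\le m+2n\phi(x)\le(2n+1)m.
\]
So Lemma \ref{matrix} applies with $d=2n$. We fix $\rho=1/(C\sqrt{\log n})$ such that $\E\|\Gamma(s,W_s)-M\|_1\le m/4$ for all $s$, and we put $b=\rho m/4$.

Define
\[
\ell(s,y)=\min\Big\{\frac m2,\ \min_\Lambda\tr\big(\Pi_\Lambda\Gamma(s,y)\big)\Big\},\qquad
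V(s,y)=\rho\int_s^1\E\,\ell(t,y+W_{t-s})\,dt,
\]
where $\Lambda$ runs over the Lagrangian subspaces. We have $\ell\ge0$, and $\ell\ge m/2-\|\Gamma-M\|_1$ by Lemma \ref{position}(2). Therefore
\[
0\le V(s,y)\le2b(1-s),\qquad V(0,0)\ge b.
\]

\emph{Step 2: a family of convex functions.} Let
\[
f(s,z,y)=\ip{\xi(s,y)}z+V(s,y),\qquad u_s(z)=\sup_yf(s,z,y).
\]
Each $u_s$ is convex, and
\begin{equation}\label{ubounds}
0\le u_s\le\phi+2b(1-s),\qquad u_0\ge b,\qquad u_s(z+v)\le u_s(z)+\phi(v).
\end{equation}
Here $u_s\ge0$ follows by averaging $f$ over $y=W_s$, and $u_0\ge b$ by taking $y=0$.

Fix a Lagrangian subspace $\Lambda$, and write $\mathcal H_h\,u(z)=\E\,u(z+\Pi_\Lambda W_h)$ for the heat semigroup along $\Lambda$. By Gaussian integration by parts and \eqref{martingale},
\[
\E\ip{\xi(s+h,y+W_h)}{z+\Pi_\Lambda W_h}=\ip{\xi(s,y)}z+\rho h\tr\big(\Pi_\Lambda\Gamma(s,y)\big).
\]
Using $\ell\le\tr(\Pi_\Lambda\Gamma)$ and \eqref{martingale} again,
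\[
V(s,y)-\E\,V(s+h,y+W_h)=\rho\int_0^h\E\,\ell(s+t,y+W_t)\,dt\le\rho h\tr\big(\Pi_\Lambda\Gamma(s,y)\big).
\]
Hence $f(s,z,y)\le\E f(s+h,z+\Pi_\Lambda W_h,y+W_h)$. Taking the supremum over $y$ gives
\begin{equation}\label{sub}
u_s\le\mathcal H_h\,u_{s+h}.
\end{equation}

\emph{Step 3: the Hamiltonian.} Let $\Phi=\int_0^1u_s\,ds$. This function is convex and $0\le\Phi\le\phi+b$. For $s\le h$, \eqref{sub} and \eqref{ubounds} give $\mathcal H_hu_s\ge\mathcal H_{h-s}u_0\ge b$. For $s\ge h$, \eqref{sub} gives $\mathcal H_hu_s\ge u_{s-h}$. So
\[
\mathcal H_h\Phi-\Phi\ge hb-\int_{1-h}^1u_s\,ds\ge h(b-\phi-bh).
\]
The same lower bound holds with $\Phi+7\phi$ in place of $\Phi$, because $\mathcal H_h\phi\ge\phi$.

Let $H=(\Phi+7\phi)*\eta$, where $\eta$ is an even mollifier with support so small that $\phi\le\phi*\eta\le\phi+b/100$. Then $H$ is smooth and convex. By \eqref{ubounds}, $\nabla H\in8K^\circ$ and $7\phi\le H\le8\phi+1.08\,b$. Convolving the last displayed inequality with $\eta$, dividing by $h$ and letting $h\to0$, we get
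\[
\tr(\Pi_\Lambda\nabla^2H)\ge2(0.99\,b-\phi)
\]
for every $\Lambda$. On $\frac b8K$ we have $H<3b$. On $X=\{H\le3b\}$ we have $\phi\le3b/7$, so $\tr(\Pi_\Lambda\nabla^2H)>b$ and $\frac12\ip{\nabla H}z\le4\phi<2b$. Finally, $\ip{\nabla H}z\ge H(z)-H(0)>0$ on $\partial X$.
\end{proof}

\section{The NDUC capacity of a symmetric convex domain}

In this section we prove Theorem \ref{nduc}. We find an isotropic subspace $Q$ such that the fibres of $K$ over $Q$ are thin in many symplectic directions, and we align these fibres by a shear. The first ingredient is a block version of the low $M^*$ estimate of convex geometry.

\begin{lemma}\label{lowM}
Let $T$ be a compact symmetric subset of an orthogonal sum $\bigoplus_jF_j$ of Euclidean spaces, and let $1\le d_j\le\dim F_j$. There are subspaces $Q_j\subset F_j$ of dimension $d_j$ such that $\sum_j\sqrt{d_j}\,|t_j|\le Cw(T)$ for every $t=(t_j)\in T$ orthogonal to all the $Q_j$.
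\end{lemma}

\begin{proof}
Let $G_j:F_j\to\R^{d_j}$ be independent standard Gaussian matrices, and put $Z_t=\sum_j(|G_jt_j|-\E|G_jt_j|)$. By Schechtman's increment estimate \cite[Section 11.1]{Ver}, the increment of the $j$-th summand between $t$ and $t'$ has subgaussian norm at most $C|t_j-t_j'|$. The summands are independent and centred, so $Z_t-Z_{t'}$ has subgaussian norm at most $C|t-t'|$. As $Z_0=0$, Talagrand's comparison inequality \cite[Section 8.6]{Ver} gives $\E\sup_T|Z_t|\le Cw(T)$. Fix matrices of full rank with $\sup_T|Z_t|\le Cw(T)$, and let $Q_j$ be their row spaces. If $t\in T$ is orthogonal to all the $Q_j$, then $|Z_t|=\sum_j\E|G_jt_j|\ge\frac12\sum_j\sqrt{d_j}\,|t_j|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nduc}]
Use Lemma \ref{position}, with $K=-K$ and $x=0$. Pisier's $K$-convexity theorem \cite[Chapter 2]{Pis89} states that, for a $d$-dimensional normed space $Y$, the projection of Gaussian $L^2(Y)$ onto the linear functions has norm at most $C\log(1+d)$. It was first applied to capacities in \cite{AO}. The function $\nabla\phi$ takes values in $K^\circ$ and its linear part is $y\mapsto My$. Hence
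\begin{equation}\label{pisier}
w(MK)\le C\log n.
\end{equation}

After a unitary change of coordinates, $M$ is diagonal with complex eigenvalues $m_1\ge\dots\ge m_n\ge0$ and $\sum m_i=m/2$. By Lemma \ref{position}(3), it suffices to prove $c^N(K)\le C\log^2n/m^2$. By \eqref{pisier}, $m_1|z_1|\le C\log n$ on $K$. This settles the case $m_1\ge m/28$, so we assume $m_1<m/28$.

For $j\ge2$ with $2^{j+1}\le n$, let $E_j\subset\R^n$ be spanned by the basis vectors $e_i$ with $2^j<i\le2^{j+1}$, and let $\mu_j=m_{2^{j+1}}$. Then $m/2\le7m_1+\sum_j2^{j+1}\mu_j$, so
\begin{equation}\label{mass}
\sum_j2^j\mu_j\ge m/8.
\end{equation}
Let $M'=\sum_j\mu_j\Pi_{\C\otimes E_j}$. Reducing the covariance of a centred Gaussian vector does not increase the mean of a norm. So $M'K$ and all its orthogonal projections have $w\le C\log n$.

Apply Lemma \ref{lowM} with $d_j=2^{j-2}$ to $\operatorname{Re}(M'K)\subset\bigoplus E_j$. This gives subspaces $Q_j'\subset E_j$; let $F_j$ be their orthogonal complements in $E_j$. Apply the lemma again, with the same $d_j$, to the projection of $\operatorname{Im}(M'K)$ onto $\bigoplus F_j$. This gives subspaces $Q''_j\subset F_j$. Let $Y_j$ be the complexification of the orthogonal complement of $Q_j''$ in $F_j$, so that $\dim_\C Y_j=2^{j-1}$. Put
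\[
Q=\bigoplus_j(Q_j'\oplus iQ_j''),\qquad Y=\bigoplus_jY_j,\qquad
p(z)=\sum_j2^{j/2}\mu_j|\Pi_{Y_j}z|.
\]
The subspace $Q$ is isotropic, and both $Q$ and $JQ$ are orthogonal to $Y$. By construction, the seminorm $p$ is at most $C\log n$ on $K\cap Q^\perp$.

If $z,z'\in K$ have the same projection to $Q$, then $(z-z')/2\in K\cap Q^\perp$. By compactness, there is $\varepsilon>0$ such that $p(z-z')\le C\log n$ whenever $z,z'\in K$ and $|\Pi_Q(z-z')|\le\varepsilon$. Cover $\Pi_QK$ by finitely many open $\varepsilon$-balls centred at points $\Pi_Qz_\alpha$ with $z_\alpha\in K$. Take smooth functions $\chi_\alpha\ge0$ supported in these balls, with sum $1$ on $\Pi_QK$, and let $f=\sum_\alpha\chi_\alpha\,\Pi_Yz_\alpha$. This is a compactly supported map $Q\to Y$, and $p(z-f(\Pi_Qz))\le C\log n$ on $K$.

The Hamiltonian $z\mapsto\ip{Jf(\Pi_Qz)}z$ has vector field $-f(\Pi_Qz)$ plus a vector in $JQ$. This field grows at most linearly, so its flow is complete. The flow preserves $\Pi_Qz$, and its time-one map $\psi$ satisfies $\Pi_Y\psi(z)=\Pi_Yz-f(\Pi_Qz)$. Hence $p\le C\log n$ on $\psi(K)$.

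Finally, choose unitary coordinates in which every $Y_j$ is a coordinate subspace. By \eqref{mass}, a point outside $N_n(a)$ has
\[
p(z)\ge\sum_j2^{j/2}\mu_j\sqrt{2^{j-1}a/\pi}\ge\frac m8\sqrt{\frac a{2\pi}}.
\]
So $\psi(K)\subset N_n(a)$ for $a=C\log^2n/m^2$.
\end{proof}

\section{Two examples}

\begin{example}
We show that the factor $\log n$ in Theorem \ref{upper} cannot be improved. Since $c_k(P_n(1))=k$ by \cite{GH}, it suffices to check that $\hbar(P_n(1))\le C/\log n$.

Let $\phi$ be the gauge of $P_n(1)$, and suppose that $\Prob(x+\sigma Sg\in P_n(1))\ge3/4$. By symmetry and convexity, $\Prob(\sigma Sg\in P_n(1))\ge1/2$, so $\sigma\,\E\phi(Sg)\le C$. By the polar decomposition we may take $S$ positive definite, and then $\tr S\ge2n$. The symmetries of the cube force $\E[\nabla\phi(g)g^T]$ to be a multiple of the identity. Therefore
\[
\E\phi(Sg)\ge\E\ip{\nabla\phi(g)}{Sg}=\frac{\tr S}{2n}\,\E\phi(g)\ge\frac{\sqrt{\log n}}C.
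\]
Thus $\sigma^2\le C/\log n$.
\end{example}

\begin{example}
We show that $c_L(K-K)$ can exceed $c_L(K)$ by a factor of order $\sqrt n/\log n$. Let $\mathcal S$ be the Euclidean space of real symmetric $2d\times2d$ matrices. Identify $\C^d\times T^*\mathcal S$ with $\C^n$, where $n=2d^2+2d$. For $r>0$, consider the convex domain
\[
K=\big\{(v,A,B)\in\R^{2d}\times\mathcal S\times\mathcal S\ \big|\ A\ge vv^T,\ \tr A\le1,\ |B|\le r\big\}.
\]

Suppose that $x+\sigma Sg\in K$ with probability at least $3/4$. Write $x=(v_0,A_0,B_0)$, and let $\beta$ be the $v$-component of $\sigma Sg$. With probability at least $1/2$, both points $x\pm\sigma Sg$ lie in $K$. Averaging their defining inequalities gives $\tr A_0\le1$ and $\beta\beta^T\le A_0$. So with this probability $\beta$ lies in a fixed ellipsoid of volume at most $(\pi/2d)^d/d!$. On the other hand, the projection of $S(\text{unit ball})$ to $\C^d$ has at least the volume of the unit ball of $\C^d$ \cite{AM}. Hence the density of $\beta$ is at most $(2\pi\sigma^2)^{-d}$. It follows that $\hbar(K)\le C/d^2$, and Theorems \ref{fl} and \ref{upper} give
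\[
c_L(K)\le\frac{C\log n}{d^2}.
\]

Subtracting $(-v,vv^T,-B)$ from $(v,vv^T,B)$ shows that $K-K$ contains $(2v,0,2B)$ whenever $|v|\le1$ and $|B|\le r$. By convexity, $K-K$ contains $\{|v|\le1,\ |A|\le\varepsilon,\ |B|\le r\}$ for some $\varepsilon>0$ independent of $r$. For large $r$, this set contains a linear symplectic image of $P_n(\pi/d)$. Therefore
\[
c_L(K-K)\ge\frac\pi d\ge\frac{\sqrt n}{C\log n}\,c_L(K).
\]
\end{example}

\end{document}
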